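\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sm}{\setminus}

\title{On the hitting time of an arbitrarily oriented Hamilton cycle in a random digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the hitting time of every orientation of the Hamilton cycle in the random digraph process. A.a.s.\ the cycle appears as soon as the vertices of in- or out-degree at most $1$ can be placed on it, together with their two arcs and all stretches of length at most $(1+\eps)\log n/\log\log n$ between them. The constant $1$ is best possible. We count the copies present at that moment, and we locate the hitting times of all orientations simultaneously up to any error that grows faster than $n$. In particular, all nontrivial, non-alternating periodic patterns of length $o(\sqrt{n\log n})$ appear when the minimum total degree reaches $2$, and this range is optimal.
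\end{abstract}

\section{Introduction}

Frieze~\cite{F} proved that the random digraph process a.a.s.\ acquires a consistently oriented Hamilton cycle when its last source or sink disappears. Other orientations may come much earlier. Frieze, P\'erez-Gim\'enez and Pra\l{}at~\cite{FPP} found the hitting time of each orientation that repeats a fixed pattern. For the alternating pattern, every vertex needs in-degree or out-degree at least $2$. For any other nontrivial pattern, minimum total degree $2$ is enough. They asked how long the pattern may be, which orientations occur with $cn\log n$ arcs for $c<1$, and how many copies there are.

The strongest earlier results are due to Montgomery~\cite{M}, who found the threshold of every orientation to first order and settled a conjecture of Ferber and Long~\cite{FL}. Suppose that the process has minimum total degree at least $2$, that it has $s$ sources and sinks, and that $t$ vertices have in- and out-degree $1$. He showed that a.a.s.\ it then contains every orientation whose number of changes of direction lies between $1+(s-1)\log n$ and $n-1-(t-1)\log n$. In general this leaves an uncertainty of order $n\log\log n$ in the hitting time. He also observed that some hitting times cannot be read off from the degrees, because they depend on short paths between sources. As for counting, Ferber, Kwan and Sudakov~\cite{FKS} treated the consistent orientation at its hitting time, and Ferber and Long~\cite{FL} treated arbitrary orientations when $np\gg\log n\log\log n$.

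Here we prove a hitting time theorem with no hypothesis on the orientation: short paths between vertices of in- or out-degree at most $1$ are the only further obstruction. We count the copies at the hitting time. We also replace the factors $\log n$ above by spacing conditions that are asymptotically necessary and sufficient.

Section~\ref{defs} contains the definitions and statements, and Section~\ref{idea} describes the strategy. The tools are developed in Section~\ref{struct} and applied in Section~\ref{cycles}.

\section{Definitions and Main Results}\label{defs}

\subsection{Random Digraphs}

In $\cD_{n,p}$, each of the $n(n-1)$ possible arcs on $[n]$ is present independently with probability $p$. The undirected analogue is $\cG_{n,p}$. The \emph{random digraph process} $(\cD_{n,m})_{m=0}^{n(n-1)}$ inserts the arcs one at a time in a uniformly random order. Let $m_0$ be the first time at which every total degree is at least $2$.

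\subsection{Asymptotic Notation and Convention}

An event holds \emph{a.a.s.} if its probability tends to $1$ as $n\to\infty$. We write $f\gg g$ if $f/g\to\infty$ and $f\sim g$ if $f/g\to1$. We assume that $n$ is large and omit immaterial roundings. Logarithms are natural, and
\[
\om=\log\log n,\qquad L=\frac{\log n}{\log\log n}.
\]
Neighbours, distances, paths, trees and cycles ignore directions unless we say otherwise. A set of vertices is \emph{$d$-separated} if any two of its members are at distance at least $d$.

\subsection{Orientations}

A vertex of a digraph is a \emph{source} if its in-degree is $0$, a \emph{sink} if its out-degree is $0$, and \emph{straight} if both degrees equal $1$. Throughout, $C$ is an orientation of the $n$-cycle. Its sources and sinks, which alternate around it, are its \emph{turns}. Let $m_C$ be the first $m$ for which $\cD_{n,m}$ contains a copy of $C$. We say that $C$ \emph{has a pattern of length $k$} if $k\mid n$ and the directions of its arcs repeat with period $k$.

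A vertex of a digraph $D$ is \emph{deficient} if its in-degree or its out-degree is at most $1$. These are the vertices whose degrees forbid at least one of the three roles above. An \emph{$r$-anchoring} of $C$ in $D$ consists of a subgraph $F\subseteq C$, an embedding (an arc-preserving injection) $\phi$ of $F$ into $D$, and a set $Y\subseteq V(F)$ such that
\begin{itemize}
\item $\phi(Y)$ is the set of deficient vertices of $D$;
\item $F$ contains every arc of $C$ incident with $Y$, and every subpath of $C$ of length at most $r$ with both ends in $Y$.
\end{itemize}
A copy of $C$ provides an $r$-anchoring for every $r$.

\subsection{Results}

\begin{thm}\label{thm1}
Fix $\eps>0$, let $r=(1+\eps)L$, and let $C=C(n)$ be any orientation of the $n$-cycle. A.a.s.\ $\cD_{n,m}$ contains $C$ the first time it contains an $r$-anchoring of $C$. Moreover, at that time $m$ the number of copies of $C$ is a.a.s.
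\[
\left((1+o(1))\frac{m}{en}\right)^n.
\]
\end{thm}

The next theorem uses only the degrees, and it holds for all orientations at once.

\begin{thm}\label{thm2}
Fix $\eps>0$. A.a.s.\ the following holds for every $m\ge m_0$ and every orientation $C$ of the $n$-cycle. Let $s^+$, $s^-$ and $s^0$ be the numbers of sources, sinks and straight vertices of $\cD_{n,m}$, and let $\ell=m/(n\log\log n)$.
\begin{enumerate}[(a)]
\item If $C$ has a $(1+\eps)\ell$-separated set consisting of $\lfloor(1+\eps)s^+\rfloor$ sources and $\lfloor(1+\eps)s^-\rfloor$ sinks, and a $(1+\eps)L$-separated set of $s^0$ straight vertices, then $\cD_{n,m}$ contains $C$.
\item If $\cD_{n,m}$ contains $C$, then $C$ has a $(1-\eps)\ell$-separated set consisting of at least $(1-\eps)s^+$ sources and at least $(1-\eps)s^-$ sinks, and a $(1-\eps)L$-separated set of $s^0$ straight vertices.
\end{enumerate}
\end{thm}

This contains both hitting time theorems of~\cite{FPP}. Let $\mu(C)$ and $\nu(C)$ be the largest sizes of an $L$-separated set of turns of $C$ and of straight vertices of $C$, respectively.

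\begin{cor}\label{cor1}
Let $h=h(n)\to\infty$. A.a.s.\ every orientation $C$ satisfies
\[
\left|\frac{m_C}{n}-\max\left\{\frac12\log(n\log n),\ \log\frac{n}{1+\mu(C)},\ \frac12\log\frac{n\log^2n}{1+\nu(C)}\right\}\right|\le h.
\]
\end{cor}

\begin{cor}\label{cor2}
\begin{enumerate}[(a)]
\item A sequence $C=C(n)$ satisfies $m_C=m_0$ a.a.s.\ if and only if $\mu(C)\gg\sqrt{n/\log n}$ and $\nu(C)\gg\log n$.
\item Consider the event that $\cD_{n,m_0}$ contains every orientation with a pattern of length at most $k$, other than the consistent and the alternating one. If $k=o(\sqrt{n\log n})$, then it holds a.a.s. If $k\mid n$ and $k\sim a\sqrt{n\log n}$ for a constant $a>0$, then its probability tends to $1-e^{-1/(4a^2)}$.
\end{enumerate}
\end{cor}

\begin{remark}\label{rem}
Theorem~\ref{thm1} is false for $r=(1-\eps)L$. Also, the number of turns does not determine $m_C$ to within $o(n\log\log n)$. Suppose that $C$ has $n^\alpha$ turns, with $0<\alpha<1/2$ fixed. If they are evenly spaced, then a.a.s.\ $m_C/n=\log(2n^{1-\alpha})+o(1)$. If they are consecutive, then a.a.s.\ $m_C/n=\log(2(1-\alpha)Ln^{1-\alpha})+o(1)$. See Section~\ref{cors}.
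\end{remark}

\section{Idea of the Proof}\label{idea}

As in~\cite{FPP,M}, we first put the vertices of small degree inside short paths and then complete the cycle. There are two new difficulties.

First, the short paths may be spread all around $C$, whereas the extension theorem of~\cite{M} needs them to lie within a small fraction of $C$. We must therefore cover the remaining vertices by many paths with prescribed ends, lengths and orientations. Following Montgomery~\cite{M}, we reserve a few random arcs, replace them by an undirected random graph through McDiarmid's coupling, and cover the vertices that are bad for this graph with unreserved arcs. In the undirected graph, we cut long cycles into pieces and reassemble them with a switching network. Such networks were introduced to sparse embedding problems by Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}, and were combined with P\'osa rotations in~\cite{DMMPS}.

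Second, we have no control over the anchoring that exists at the hitting time. It might use up the neighbours of some other vertex, or block all short connections between two of its own parts. We choose it by a fixed rule, so that the choice can be recovered after deleting arcs that it does not use. A counting argument then shows that its image meets the rest of the digraph as rarely as a random set would.

We use the following known results.
\begin{enumerate}[{\bf K1:}]
\item (Montgomery~\cite[Theorem 1.1(iii)]{M}.) A.a.s.\ $\cD_{n,m_0}$ contains every orientation of the $n$-cycle with at least $n^{1/2}\log^3n$ turns and at least $\log^4n$ straight vertices.
\item (McDiarmid~\cite{McD}, in the form given in~\cite{M}.) Let $H$ be a digraph on $[n]$, and let $\cH$ be a family of digraphs on $[n]$ without $2$-cycles. The probability that $H\cup\cD_{n,p}$ contains a member of $\cH$ is at least the probability that $H\cup\cG_{n,p}$ does, where each edge is read as two opposite arcs.
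\item (Haxell~\cite{H}.) Let $\cH_1,\dots,\cH_k$ be families of sets of size at most $h$. Suppose that, for every nonempty $I\subseteq[k]$ and every set $S$ with $|S|\le2h|I|$, some member of $\bigcup_{i\in I}\cH_i$ avoids $S$. Then one can choose pairwise disjoint sets, one from each $\cH_i$.
\item (Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS}.) For a sufficiently large constant $K$, a graph on $N\ge3$ vertices is Hamiltonian if every set $A$ with $|A|<N/(2K)$ has at least $K|A|$ neighbours outside $A$, and any two disjoint sets of size at least $N/(2K)$ are joined by an edge.
\item (Bene\v{s}~\cite{B}.) A \emph{switch} connects two inputs to two outputs in either of the two possible ways. For every $c\ge1$ there is a network of $2c-1$ columns of $2^{c-1}$ switches, with the outputs of each column wired bijectively to the inputs of the next, that can realize every bijection from its $2^c$ inputs to its $2^c$ outputs.
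\end{enumerate}

\section{Structural Ingredients}\label{struct}

We may assume that $\eps\le0.1$. Put
\[
\gamma=\frac{\eps}{100},\quad \beta=\frac{\log n}{\om^5},\quad \Delta=\frac{\log n}{\om^6},\quad \theta=e^{\sqrt{\log n}},\quad
p_1=\frac Ln,\quad p_-=\frac{\log n}{2n},\quad p_+=\frac{2\log n}{n}.
\]

\subsection{Tame digraphs}

We regard graphs as symmetric digraphs. A digraph on a subset of $[n]$ is \emph{tame} if it has the following properties.
\begin{enumerate}[{\bf T1:}]
\item Every vertex has at most $\log^2n$ neighbours.
\item If $|B|\le n/\om^{10}$, then at most $|B|/\Delta$ vertices have $\beta$ or more neighbours in $B$.
\item There is an arc from $A$ to $B$ whenever $A,B$ are disjoint and $|A|,|B|\ge n/\sqrt{\log n}$.
\end{enumerate}

\begin{lem}\label{lem:tame}
If $p_1\le p\le p_+$, then $\cD_{n,p}$ is a.a.s.\ tame. With probability at least $1-\exp(-n/\log^5n)$, the graph $\cG_{n,p_1}$ can be made tame by deleting at most $n/\log^4n$ vertices.
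\end{lem}

\begin{proof}
Let $M=n/\sqrt{\log n}$. In both models {\bf T3} fails with probability at most $\binom nM^2e^{-p_1M^2}\le e^{-n/(2\om)}$.

The underlying graph has edge probability $q\le4\log n/n$. A failure of {\bf T1} is witnessed by a star with $\log^2n$ edges. A failure of {\bf T2} is witnessed by a set of size $b\le n/\om^{10}$, a set of size $a=\lfloor b/\Delta\rfloor+1\le b$, and $\lceil a\beta/2\rceil\ge b\om/2$ edges between them. Note that $2ebq/\beta\le(b/n)^{1/3}$. Summing over all possible witnesses $Q$, we get
\[
\sum_Qe^{|V(Q)|}q^{|E(Q)|}\le en\left(\frac{e^2nq}{\log^2n}\right)^{\log^2n}+\sum_{1\le b\le n/\om^{10}}\left(\frac{e^2n}{b}\right)^{2b}\left(\frac bn\right)^{b\om/6}=o(1).
\]
This gives the first claim. It also shows that the sum of $e^{|V(Q_1)|+\dots+|V(Q_j)|}$, taken over all families $\{Q_1,\dots,Q_j\}$ of vertex-disjoint witnesses in the graph, has expectation at most $e^{o(1)}$. By Markov's inequality, a maximal such family covers more than $t$ vertices with probability at most $2e^{-t}$. Take $t=n/\log^4n$ and delete the vertices that it covers.
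\end{proof}

A nonempty set $W$ is \emph{rich for $Y$} if each vertex of $W\cup Y$ has at least $c\log n/\om^4$ in-neighbours and at least that many out-neighbours in $W$. Here $c>0$ is a constant, which we suppress. Our lemmas hold for every $c$, and $c$ may decrease from hypothesis to conclusion. In a tame digraph, {\bf T2} shows that a rich set has more than $n/\om^{10}$ vertices. It also shows that every $A\subseteq W\cup Y$ has at least
\begin{equation}\label{eq:exp}
\min\{\Delta|A|,\ n/\om^{10}\}
\end{equation}
out-neighbours in $W$, and likewise for in-neighbours. Neighbours inside $A$ are counted here.

\begin{lem}\label{lem:tools}
The following hold in a tame digraph.
\begin{enumerate}[(a)]
\item For fixed $j$, any set $W$ can be split into $j$ parts so that each vertex with $d\ge\beta$ out-neighbours in $W$ has at least $d/(2j)$ in every part, and likewise for in-neighbours. In particular, if $W$ is rich for $Y$, then every part is rich for $W\cup Y$.
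\item Every set $S$ with $|S|\le n/\log n$ has a \emph{closure} $S^*\supseteq S$ such that $|S^*\sm S|\le2|S|/\Delta$ and each vertex outside $S^*$ has fewer than $\beta$ neighbours in $S^*$.
\item Consider at most $n/\om^{10}$ lists, each consisting of at least $\beta$ neighbours of a vertex, its owner. If no vertex owns more than $\Delta$ lists, then the lists have distinct representatives.
\item Let $W$ be rich for a nonempty set $A$ disjoint from $W$. Let $P$ be an oriented path of length $j\ge1$, and let $2^j|A|\le N\le\min\{(\Delta/4)^j|A|,\,n/\sqrt{\log n}\}$. Then at least $N$ vertices are last vertices of copies of $P$ that start in $A$ and continue in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Split at random. Each requirement fails with probability $e^{-\Omega(\beta)}$ and, by {\bf T1}, depends on $O(\log^4n)$ others. The Local Lemma applies.

(b) Keep adding a vertex with at least $\beta$ neighbours in the current set, and stop at the latest after $|S|$ additions. By {\bf T2} for the final set, at most $2|S|/\Delta$ vertices were added. So the procedure stopped for lack of such a vertex.

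(c) Any $i$ lists have at least $i/\Delta$ owners, so their union has at least $i$ elements by {\bf T2}. Apply Hall's theorem.

(d) Let $\rho=(N/|A|)^{1/j}\in[2,\Delta/4]$. We choose disjoint sets $A_0=A$ and $A_1,\dots,A_j\subseteq W$ with $|A_i|=\lceil\rho^i|A|\rceil$, such that each vertex of $A_{i+1}$ is joined to $A_i$ in the direction prescribed by $P$. This is possible by~\eqref{eq:exp}, since $|A_0|+\dots+|A_i|\le4|A_i|$.
\end{proof}

From now on, sets are always split as in Lemma~\ref{lem:tools}(a). A \emph{request} $(x,y,P)$ consists of two distinct \emph{terminals} $x,y$ and an oriented path $P$ with a designated first vertex. Consider requests $(x_i,y_i,P_i)$ whose terminals lie outside a set $W$. A \emph{linkage through $W$} consists of a copy of each $P_i$ from $x_i$ to $y_i$, with pairwise disjoint interiors contained in $W$. It is \emph{spanning} if the interiors cover $W$. The use of {\bf K3} to find linkages is well known; see, for example,~\cite{Le}.

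\begin{lem}\label{lem:link}
In a tame digraph, consider requests of length at least $3L$ each and of total length at most $n/\log^2n$, with no vertex a terminal of more than three of them. If $W$ avoids the terminals and is rich for them, then there is a linkage through $W$.
\end{lem}

\begin{proof}
Split $W$ into $W_0,W_1,W_2$. By subdividing the requests at arbitrary distinct vertices of $W_0$, we may assume that all lengths lie in $[3L,8L]$, provided that we link through $W_1\cup W_2$. By Lemma~\ref{lem:tools}(c), we can give each terminal of each request $\sqrt{\log n}$ \emph{helpers} in $W_1$, joined to it in the required direction, with all helpers distinct. Consider the copies $Q$ of $P_i$ from $x_i$ to $y_i$ whose second and penultimate vertices are the corresponding helpers and whose other interior vertices lie in $W_2$. Let $\cH_i$ consist of the sets $V(Q)\cap W_2$. It suffices to verify the hypothesis of {\bf K3}.

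Let $S\subseteq W_2$ with $|S|\le16L|I|$. Then $|S^*\cap W_1|\le32\om^5|I|$, so for some $i\in I$ both terminals have helpers $x',y'\notin S^*$. The set $W_2\sm S^*$ is rich for $\{x',y'\}$, and it remains to connect $x'$ to $y'$ through it.

Split this set into two parts. Deleting the first arc, the last arc and a middle arc of $P_i$ leaves two paths with lengths in $[1.4L,4L]$. By Lemma~\ref{lem:tools}(d), their copies starting at $x'$ and at $y'$, one in each part, each reach $n/\sqrt{\log n}$ vertices. Property {\bf T3} supplies the middle arc.
\end{proof}

\subsection{Spanning linkages}

\begin{lem}\label{lem:undir}
In a tame undirected graph, consider $k$ requests, $1\le k\le n/\theta^4$, with $2k$ distinct terminals and lengths $\ell_i\ge\theta^2$. Suppose that $W$ avoids the terminals, is rich for them, and has size $\sum_i(\ell_i-1)$. Then there is a spanning linkage through $W$.
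\end{lem}

\begin{proof}
Every rich set induces a Hamiltonian graph. Indeed, the hypotheses of {\bf K4} follow from~\eqref{eq:exp} for sets of size at most $n/\sqrt{\log n}$ and from {\bf T3} for larger sets. Split $W$ into $W_0,\dots,W_{24}$, and let $t=n/\log^{10}n$.

\paragraph{Step 1 -- routes to a small set:}
For $1\le j\le20$, take a Hamilton cycle on $W_j$, give it a direction, and write $u^-$ for the predecessor of $u$. Cut these cycles into \emph{pieces} with between $\theta$ and $2\theta$ vertices. The set $S_0$ of first vertices of pieces has size at most $t$. Fix $Z_1\subseteq W_{21}$ of size $4t$, and put $T=W_1\cup\dots\cup W_{20}\cup Z_1$. A \emph{route} from $v\in W\sm T$ is a sequence $(u_1,\dots,u_{20},z)$ with $u_j\in W_j\sm S_0$ and $z\in Z_1$ such that
\begin{equation}\label{eq:route}
vu_1,\ u_1^-u_2,\ \dots,\ u_{19}^-u_{20},\ u_{20}^-z
\end{equation}
are edges.

No set $S$ of size at most $2t$ meets all routes from a set $A\subseteq W\sm T$ of size at least $t$. To see this, explore forwards from $A$ and backwards from $Z_1\sm S$, avoiding $S\cup S_0$. By~\eqref{eq:exp}, we obtain at least $\min\{(\Delta/2)^{10}t,\,n/(2\om^{10})\}\ge n/\sqrt{\log n}$ candidates for each of $u_{10}$ and $u_{11}$. Then {\bf T3} gives an edge $u_{10}^-u_{11}$.

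Call $A\subseteq W\sm T$ \emph{blocked} if $|A|\le t$ and some set of fewer than $|A|$ vertices meets all routes from $A$. Let $B$ be the union of a maximal family of disjoint blocked sets. Then $|B|<t$, since otherwise some subfamily has a union of size between $t$ and $2t$, contrary to the last paragraph. By maximality and Menger's theorem, any $t$ or fewer vertices of $W\sm(T\cup B)$ have pairwise disjoint routes.

By Lemma~\ref{lem:tools}(c), assign distinct neighbours in $W_{22}$ to the vertices of $B$. Let $Z=\{z_1,\dots,z_q\}$ consist of these neighbours, the set $Z_1$ and, if needed to make $q$ even, one more vertex of $W_{21}$.

\paragraph{Step 2 -- a parity gadget:}
Let $g\in[3L,3L+2]$ be an even integer. Take a cycle $a_1b_1\cdots a_qb_q$ and join $z_i$ to $a_i$ and $b_i$. Deleting any set $Z'\subseteq Z$ of even size leaves a graph with a perfect matching. Indeed, as $|Z\sm Z'|$ is even, we can select edges of the form $b_ia_{i+1}$ so that exactly one of $a_i,b_i$ is covered precisely when $z_i\notin Z'$. In every triangle $a_ib_iz_i$, zero or two vertices then remain to be matched.

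Let $R$ be obtained by replacing every edge with a path of odd length $g+1$. Then $R-Z'$ also has a perfect matching for each such $Z'$, and $|V(R)|$ is even.

\paragraph{Step 3 -- the network:}
Take disjoint \emph{spare paths}: $N_1=\lceil n/\theta\rceil$ of length $g+1$, and $N_0\ge N_1$ of length $g$. The \emph{pins} are the terminals, the ends of the pieces, the ends of the spare paths, and all vertices of $R$. Choose $N_0$ so that the number of pins is a power of two, $2^c=O(n/\log^9n)$.

We model a switch by a variant of the gadget in~\cite{HMMP}. Take the $2g$-cycle with edges $u_iv_i$ and $u_iv_{i+1}$, where $1\le i\le g$ and $v_{g+1}=v_1$. For $2\le i<g$, join $v_i$ to $u_{i+1}$ by a \emph{rung}, which is a path of length $g$. The inputs are $u_1,u_2$ and the outputs are $v_1,v_g$. Put $\kappa=(g/2-1)(g+1)$. The rungs and the edges $u_iv_i$ form a $u_1$--$v_1$ path of length $1$ and a $u_2$--$v_g$ path of length $1+2\kappa$. The rungs and the edges $u_iv_{i+1}$ form a $u_1$--$v_g$ path and a $u_2$--$v_1$ path, both of length $1+\kappa$. Each pair of paths partitions the vertices of the gadget.

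Arrange such gadgets as in {\bf K5}. Wire the pins to the inputs of the network, and wire its outputs to one another in pairs. A wire is a path of length $g$, lengthened by $\kappa$ for each of its ends that is a vertex $u_1$ or $v_1$. Counting these additions, every passage through a gadget has length $1+2\kappa$. By {\bf K5}, every pairing of the pins is therefore realized by disjoint paths that cover the network and have a common length $h=O(\log^3n)$, which does not depend on the pairing.

We embed these structures by two applications of Lemma~\ref{lem:link}. First we find $R$, the spare paths and the $2g$-cycles (each as two paths) through $W_{23}$, with terminals in $Z$ or chosen arbitrarily in $W_{21}\sm Z$. Then we find the rungs and wires through $W_{24}$. The total length is $O(n/\log^6n)$.

\paragraph{Step 4 -- the remaining vertices:}
The set $W'$ of unused vertices of $W$ contains $W_0$, so it is rich. Cut a Hamilton cycle on $W'$ into paths with between $\theta$ and $2\theta$ vertices. They have fewer than $t$ ends. Join each end in $B$ to its assigned neighbour in $Z$. For the other ends take disjoint routes, and for each route add the edges~\eqref{eq:route} and delete the edges $u_j^-u_j$ from the pieces. The set $Z'$ of vertices of $Z$ reached in these two ways has even size. Add a perfect matching of $R-Z'$.

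If we follow a path out of $W'$, or follow a piece in its direction, then every new edge takes us from some $W_j$ to a part with a larger index. So no cycle is created, and every path has $O(\theta)$ vertices. Together with the spare paths, we now have disjoint \emph{segments} whose ends are exactly the pins other than the terminals, and whose interiors cover exactly the vertices of $W$ outside the network.

\paragraph{Step 5 -- exact lengths:}
Give each segment a weight equal to its length plus $h$. For any division of the segments into $k$ groups, the network joins the $i$th group into an $x_i$--$y_i$ path whose length is $h$ plus the weight of the group, and these paths cover $W$. So the total weight is $\sum_i(\ell_i-h)$, and we need the $i$th group to have weight $\ell_i-h$.

Let $d_i$ be the weight still missing from group $i$. Assign the segments other than the spare paths one at a time, each to a group with the largest $d_i$. Since $\sum_i d_i\ge N_1$ throughout, the largest $d_i$ is at least $\theta^3$, and so every $d_i$ stays above $\theta^2/2$. With $w=h+g$, we end with $\sum_id_i=N_0w+N_1(w+1)$.

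Consider integers $f_i\equiv d_i\pmod w$ with $0\le f_i\le d_i/(w+1)$. Their sum is congruent to $N_1$ modulo $w$. Its least possible value is below $kw\le N_1$, and its greatest is at least $N_1+N_0w/(w+1)-kw\ge N_1$. Thus we can arrange that $\sum_if_i=N_1$. Give group $i$ exactly $f_i$ spare paths of weight $w+1$ and $(d_i-f_i(w+1))/w$ of weight $w$. This uses every spare path and completes the proof.
\end{proof}

The reduction in the next lemma, including the covering of bad vertices level by level, follows the approach of~\cite{M}.

\begin{lem}\label{lem:span}
Let $H$ be a tame digraph on $[n]$. Consider $k$ requests, $1\le k\le n/\theta^4$, with $2k$ distinct terminals and lengths $\ell_i\ge7L$. Suppose that $W$ avoids the terminals, is rich for them, and has size $\sum_i(\ell_i-1)\ge n/(2\om^2)$. Then $H\cup\cD_{n,p_1}$ has a spanning linkage through $W$ with probability at least $1-\exp(-n^{0.9})$.
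\end{lem}

\begin{proof}
By {\bf K2}, we may replace $\cD_{n,p_1}$ with $G=\cG_{n,p_1}$. Split $W$ in $H$ into $W_1,W_2,W_3$, where $W_3$ is the largest part. Let $t=n/\log^4n$. By Lemma~\ref{lem:tame}, we may assume that $G-B_0$ is tame for some $B_0$ with $|B_0|\le t$.

For fixed sets $A,A'$ with $|A|=t\ge|A'|$, the number of edges between $A$ and $W_3\sm(A\cup A')$ is binomial with mean at least $t\log n/(7\om^3)$. It is at most $t\log n/\om^4$ with probability $\exp(-\Omega(t\log n/\om^3))$, and there are $e^{O(t\om)}$ pairs $A,A'$. So we may also assume that the set $B_1$ of vertices with fewer than $\log n/\om^4$ $G$-neighbours in $W_3\sm B_0$ has size less than $t$.

Starting from $B_0\cup B_1$, run the procedure of Lemma~\ref{lem:tools}(b) for $H$ and $G-B_0$ together. By {\bf T2} in each of them, it stops with at most $4t$ vertices. Let $B$ be the part of the final set that lies in $W$. Then $W_2\sm B$ is rich for $W\sm B$ in $H$, and $W_3\sm B$ is rich for $W\sm B$ in $G-B_0$.

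We now cover $B$ using $H$. Let $B^0=B$, and let $B^{j+1}$ consist of the vertices of $B^j$ with at least $\beta$ neighbours in $B^j$. By {\bf T2}, $B^j$ is empty for $j\ge1.1L$. A vertex of $B^j\sm B^{j+1}$ has \emph{level} $j$. By Lemma~\ref{lem:tools}(c), we can give each vertex of level $j$ four \emph{children} in $W_1\sm B^j$, two in-neighbours and two out-neighbours, and give each terminal four such children in $W_1$, with all children distinct. A \emph{descent} steps from parent to child, in any prescribed directions, until it reaches a child outside $B$. It has at most $1.1L+2$ steps.

Call a request \emph{long} if its length is at least $\theta^3$. The other requests have total length at most $n/\theta$. Embed a descent from every terminal along its request. In the first half of each long request, mark the positions that are positive multiples of $\lceil\log n\rceil$. There are more than $|B|$ marks. While some vertex of $B$ is unused, put one of the highest level at the first free mark of some long request, and embed descents from it on both sides, starting with different children. No vertex is used twice, because a child is never used before its parent.

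Any two of the embedded parts of a request are at least $3L$ apart. By Lemma~\ref{lem:link}, fill all stretches between them through $W_2\sm B$, except for the last stretch of each long request. The total length filled is at most $O(t\log n)+n/\theta$. The remaining stretches have length at least $\theta^2$ and distinct ends in $W\sm B$. The set of unused vertices of $W$ avoids $B$ and contains $W_3\sm B$. Hence Lemma~\ref{lem:undir}, applied in $G-B_0$, completes the linkage.
\end{proof}

\subsection{Useful properties}

Give the possible arcs independent uniform labels in $[0,1]$. Let $D_p$ consist of the arcs with label at most $p$. As $p$ grows, $D_p$ runs through the random digraph process, and we write $p_0$ for the time corresponding to $m_0$. Let $\Gamma_p$ consist of the arcs with label in $(p_1,p]$, and put $\Gamma=\Gamma_{p_-}$. Given the arcs of $\Gamma_p$ and their labels, every other arc lies in $D_{p_1}$ independently with probability at least $p_1$.

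A vertex is \emph{low} if its in-degree or out-degree in $\Gamma$ is at most $\log n/100$. Let $\Lambda$ be the set of low vertices, and define $\Lambda^+$ in the same way with the bound $\log n/100+10$. Two distinct vertices are \emph{close} if their distance in $D_{p_+}$ is at most $2$.

\begin{lem}\label{lem:facts}
A.a.s.\ the following hold.
\begin{enumerate}[{\bf P1:}]
\item $\Gamma$ is tame, $p_0>p_-$, and $D_{p_+}$ has no deficient vertex. Uniformly for $p\le p_+$, the digraph $D_p$ has $n^2p+o(n)$ arcs.
\item $|\Lambda^+|\le n^{0.55}$, and at most $n^{0.2}$ vertices of $\Lambda^+$ are close to a vertex of $\Lambda^+$.
\item In $D_{p_+}$, no tree on at most $7$ vertices contains three low vertices, and no cycle of length $2$, $3$ or $4$ contains a low vertex.
\item A vertex close to a low vertex has total degree at least $4$ in $D_{p_-}$, and it is not deficient in $D_p$ when $np\ge0.7\log n$.
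\item The set of vertices of total degree at most $2$ in $D_{p_-}$ has size at most $n^{2\gamma}$ and is $(1-3\gamma)L$-separated in $D_{p_+}$. The same holds for the set of sources and sinks of $D_p$ when $np\ge(1-\gamma)\log n$, and this set is empty when $np\ge(1+\gamma)\log n$.
\item Uniformly for $p_-\le p\le(1-\gamma)\log n/n$, the numbers of sources and of sinks of $D_p$ are both asymptotic to $\sigma=ne^{-np}$. All but $o(\sigma)$ of these vertices have total degree at least $\log n/100$ and are at distance at least $(1-\eps/2)np/\om$ from all the others.
\end{enumerate}
\end{lem}

\begin{proof}
A given vertex lies in $\Lambda^+$ with probability at most $n^{-1/2+(1+\log50)/100+o(1)}\le n^{-0.4508}$. It has total degree at most $3$ in $D_{p_-}$ with probability $n^{-1+o(1)}$. For $p_-\le p\le p_+$, it is deficient in $D_p$ with probability $e^{-np}n^{o(1)}$. These bounds survive if we disregard boundedly many possible arcs at the vertex. They may therefore be multiplied for up to three vertices, even given the presence of a specified subgraph of bounded degree. In $D_{p_+}$ we expect $n^{1+o(1)}$ trees of bounded order, $n^{o(1)}$ cycles of bounded length, and at most $n^{1+j/L+o(1)}$ paths of length at most $j=O(L)$. Markov's inequality now gives {\bf P2}--{\bf P5} and the absence of deficient vertices in $D_{p_+}$.

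Let $N$ count the vertices of $D_p$ whose two degrees have a given decreasing property. Conditioning on the absence of arcs between two vertices shows that their joint probability is at most $(1-p)^{-4}$ times the product. Hence
\begin{equation}\label{eq:var}
\operatorname{Var}N\le\ex N+O(p)(\ex N)^2.
\end{equation}
We expect $\Theta(\log n)$ vertices of total degree at most $1$ in $D_{p_-}$, so a.a.s.\ $p_0>p_-$. Lemma~\ref{lem:tame} and Chernoff's bound give the rest of {\bf P1}.

For {\bf P6}, first fix $p$. We have $n^\gamma\le\sigma\le\sqrt n$, so~\eqref{eq:var} gives the two counts. By the estimates above, the expected number of sources and sinks that have total degree below $\log n/100$, or lie within $D_{p_+}$-distance $(1-\eps/3)np/\om$ of another, is at most $\sigma n^{-\eps/7}$. The assertion thus fails at $p$ with probability $n^{-\Omega(1)}$. Take a union bound over a grid of mesh $1/(n\log n)$, and use monotonicity between grid points.
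\end{proof}

Let $\Lambda^\circ$ consist of the low vertices and their neighbours in $D_{p_+}$. By {\bf P3}, a vertex that is not low has at most two neighbours in $\Lambda^\circ$. Split $[n]\sm\Lambda^\circ$ in $\Gamma$ into $V_1,V_2,V_3$, by a rule depending only on $\Gamma$ and $\Lambda^\circ$. Every vertex that is not low has at least $\log n/700$ in-neighbours and out-neighbours in each $V_i$, in $\Gamma$. The reserved arcs now allow connections of asymptotically optimal length.

\begin{lem}\label{lem:short}
A.a.s.\ the following hold in $D_{p_-}$.
\begin{enumerate}[(a)]
\item Let $A,B$ be disjoint sets of size $a$ outside $V_2$, where $1\le a\le n^{0.6}$. Let $S\subseteq V_2$ with $|S|\le an^{3\gamma}$, and suppose that $V_2\sm S$ is rich for $A\cup B$ in $\Gamma$. Then every oriented path of length between $(1+\eps/3)L-(\log a)/\om$ and $8L$ has a copy from $A$ to $B$ with interior in $V_2\sm S$.
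\item Any $n^{2\gamma}$ or fewer requests with distinct terminals in $\Lambda^\circ\sm\Lambda$ and lengths between $(1+0.4\eps)L$ and $8L$ have a linkage through $V_1\cup V_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expose $\Gamma$ and the labels of all arcs at low vertices. Fix $A$, $B$, $S$ and the path. Split $V_2\sm S$ into two parts, and delete a middle arc of the path. Lemma~\ref{lem:tools}(d) applies to each half with $N=(an^{1+\eps/6})^{1/2}$, because its length $j$ satisfies
\[
2^j\le n^{0.2}\le N/a\le(n^{1+\eps/3-o(1)}/a)^{1/2}\le(\Delta/4)^j.
\]
This gives $N^2$ candidates for the middle arc. All are absent from $D_{p_-}$ with probability at most $e^{-p_1N^2}\le\exp(-an^{\eps/6})$. For each $a$ there are only $\exp(O(an^{3\gamma}\log n))$ choices, so the union bound applies.

(b) Repeat the proof of Lemma~\ref{lem:link} in $\Gamma$, with $V_1,V_2$ in place of $W_1,W_2$. Now $|S^*|\le n^{3\gamma}$, so part (a) with $a=1$ connects the helpers $x'$ and $y'$.
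\end{proof}

Let $\phi$ embed a subgraph of $C$ into $D_{p_+}$, with image $U$. Let $D'$ be $D_{p_+}$ without the arcs used by $\phi$, and put $Z=U\cup\Lambda$. We call $\phi$ \emph{scattered} if no tree of $D'$ on at most $7$ vertices contains three vertices of $Z$. By {\bf P3}, the empty embedding is scattered. A $D'$-neighbour $u$ of a low vertex $v$ is \emph{private} if $u\notin Z$ and $v$ is its only $D'$-neighbour in $Z$.

\begin{lem}\label{lem:private}
Assume {\bf P3} and let $\phi$ be scattered. At each low vertex, at most one arc of $D'$ leads to a neighbour that is not private. If each low vertex selects at most two private neighbours, then every vertex has at most $8$ neighbours in $D_{p_+}$ that are selected or lie in $Z$.
\end{lem}

\begin{proof}
Two such arcs at $v$ would start two paths in $D'$ of length at most $2$ from $v$ to $Z\sm\{v\}$. If the paths meet again, then they violate {\bf P3}. Otherwise they form a tree with three vertices of $Z$. For the second claim, a ball of radius $2$ in $D'$ contains at most two vertices of $Z$. Each accounts for at most three neighbours of the centre, and the arcs used by $\phi$ account for at most two more.
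\end{proof}

\subsection{Completing a partial cycle}

Let $F\subseteq C$ be a nonempty union of disjoint paths of positive length. The paths formed by the other arcs of $C$ are its \emph{gaps}. An injection $\phi:V(F)\to[n]$ with image $U$ is \emph{safe} if it has the following properties.
\begin{enumerate}[{\bf S1:}]
\item $|U|\le n^{0.7}$, and every gap has length at least $7L$.
\item Every low vertex is the image of a vertex of degree $2$ in $F$.
\item Every other vertex has at least $\log n/700$ in-neighbours and out-neighbours outside $U$, in $\Gamma$.
\end{enumerate}
This notion depends on the labels only through $\Gamma$. A \emph{completion} of $\phi$ in $D_p$ is a bijection $V(C)\to[n]$ that extends $\phi$ and maps all arcs outside $F$ to arcs of $D_p$. The random greedy count in part (b) below adapts an argument of Ferber and Long~\cite{FL}.

\begin{lem}\label{lem:complete}
\begin{enumerate}[(a)]
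\item A.a.s., for every $C$ with at most $n^{0.6}$ turns or at most $n^{0.6}$ straight vertices, every safe map has a completion in $D_{p_-}$.
\item Let $C$ be any given orientation, and let $p=c\log n/n$ with $c\in[1/2,2]$ fixed. A.a.s.\ every safe map has at least $((1-o(1))np/e)^n$ completions in $D_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Expose $\Gamma$, and apply Lemma~\ref{lem:span} to the gaps with $H=\Gamma$ and $W=[n]\sm U$. There are at most $\exp(n^{0.8})$ triples $(C,F,\phi)$, so the union bound applies.

(b) Fix a set $R$ of $n/\om^2$ vertices. A vertex is \emph{poor} if, in $\Gamma$, it has fewer than $\log n/\om^4$ in-neighbours or out-neighbours in $R$. By the Chernoff and Markov inequalities, a.a.s.\ at most $n/\theta^6$ vertices are poor.

Let $n'=n-2|R|$ and $p'=p-p_1$. We map consecutive vertices $v_1,\dots,v_{n'}$ of $C$ into $[n]\sm R$ by a random injection $\psi$. At step $i$ there are $u_i=n-|R|-i+1$ unused vertices. If $i>1$ and at least $(1-1/\om)p'u_i$ of them are joined to $\psi(v_{i-1})$ in $\Gamma_p$ in the required direction, then choose one of those uniformly. Otherwise choose any unused vertex uniformly, and call $v_i$ a \emph{break}.

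No arc is examined twice, so each step after the first is a break with probability $\exp(-\Omega(\log n/\om^4))$. Hence a.a.s.\ $\Gamma_p$ is such that, with conditional probability at least $1/2$, there are at most $n/\theta^5$ breaks. Given $\Gamma_p$, every outcome has probability at most $\prod_i((1-1/\om)p'u_i)^{-1}$. So the set $\Psi$ of outcomes with at most $n/\theta^5$ breaks satisfies
\[
|\Psi|\ge\tfrac12\big((1-1/\om)p'\big)^{n'}\,n'!=((1-o(1))np/e)^n,
\]
where we used $(\log n)^{|R|}=e^{o(n)}$.

Condition on $\Gamma$ and $\Gamma_p$, and fix a safe $\phi$. Let $R'$ consist of the vertices within $\Gamma$-distance $2$ of $U$ or of a poor vertex. Then $|R'|\le n/\theta^5$ by {\bf T1}. Each vertex either has all its neighbours in $R'$, or is not poor and has no neighbour in $U$. So {\bf S3} shows that $(R\cup R')\sm U$ is rich for $[n]\sm\Lambda$ in $\Gamma$.

Given $\psi\in\Psi$, remove from its domain every vertex within distance $\log n$ in $C$ of a break, of $V(F)$ or of $\psi^{-1}(R')$. Then remove any vertices left isolated. Combine what remains with $\phi$. The resulting partial map has $O(n/\theta^5)$ gaps, all of length at least $7L$. It covers $\Lambda$ by interior vertices and leaves $(R\cup R')\sm U$ unused. By Lemma~\ref{lem:span}, it extends to a completion of $\phi$ with probability at least $1-\exp(-n^{0.9})$.

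By Markov's inequality and a union bound over $\phi$, a.a.s.\ at least half of the members of $\Psi$ yield a completion for every safe $\phi$. A completion differs from the corresponding $\psi$ at $O(n\log n/\theta^5)$ of the vertices $v_i$, so it arises from only $e^{o(n)}$ members of $\Psi$.
\end{proof}

\section{Cycle Construction}\label{cycles}

We assume that the a.a.s.\ conclusions of Section~\ref{struct} hold, without conditioning on them.

\subsection{Proof of Theorem~\ref{thm1}}

Let $p_*$ be the first time at which $D_p$ has an $r$-anchoring of $C$. A vertex of total degree at most $1$ cannot be anchored, so {\bf P1} gives $p_-<p_0\le p_*\le p_+$.

\paragraph{Step 1 -- a canonical anchoring:}
The set $Y$ of an anchoring divides $C$ into \emph{sectors}, the paths between consecutive vertices of $Y$. We consider only $r$-anchorings in which $F$ is the union of the arcs incident with $Y$ and some sectors of length at most $8L$. Every $r$-anchoring restricts to one of these. Among those in $D_{p_*}$, choose one that minimizes the number of sectors of length at most $8L$ not contained in $F$. Break ties by an order on the triples $(F,Y,\phi)$ that is fixed in advance.

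Define $U$, $D'$ and $Z$ as before Lemma~\ref{lem:private}. Deficient vertices are low, so $|U|\le n^{0.6}$. An \emph{end} is the image of a vertex of degree $1$ in $F$. Every end is non-deficient, and it is joined to a deficient vertex by an arc used by $\phi$.

\paragraph{Step 2 -- the anchoring looks random:}
Let $\ell_0=\lceil(1+\eps/2)L\rceil$. We claim that a.a.s.\ none of the following configurations occurs.
\begin{enumerate}[{\bf B1:}]
\item A tree of $D'$ on at most $7$ vertices that contains three vertices of $Z$.
\item A path of $D'$ of length $1$ or $2$ from a low end to another vertex of $Z$.
\item Two vertices outside $Z$ joined in $D_{p_+}-\Lambda$ by ten internally disjoint paths of length $\ell_0$, each of which meets $U$.
\end{enumerate}
An arc of a configuration is \emph{free} if $\phi$ does not use it. The \emph{shape} of the configuration records its type, its abstract digraph, which arcs are free, and which vertices are low, are ends, or lie in $U$. There are $e^{O(L)}=n^{o(1)}$ shapes. Fix a shape with $j$ free arcs. A \emph{placement} is an injection of its vertices into $[n]$.

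Regard arcs with label above $p_+$ as absent. Given a labelling $X$ and $\mathbf t\in[0,p_+]^j$, call a placement \emph{valid} if its free arcs are absent from $X$, and inserting them with labels $\mathbf t$ gives a labelling $\hat X$ that satisfies {\bf P1} and {\bf P2} and in which the placement is a configuration of the given shape. The labels are independent. So the probability that {\bf P1} and {\bf P2} hold and the shape occurs is at most
\begin{equation}\label{eq:insert}
(1-p_+)^{-j}\int_{[0,p_+]^j}\ex_X[\text{number of valid placements}]\,d\mathbf t\le\left(\frac{4\log n}{n}\right)^jN,
\end{equation}
where $N$ bounds the number of valid placements for every $X$ and $\mathbf t$.

Fix $X$ and $\mathbf t$ for which a valid placement exists. At most ten arcs are inserted at any vertex, so $\Lambda(\hat X)\subseteq\Lambda(X)\subseteq\Lambda^+(\hat X)$. By {\bf P2}, each low vertex of the shape has at most $n^{0.55}$ possible images. A low end has at most $n^{0.2}$, because its image lies in $\Lambda(X)$ and already has a neighbour in $\Lambda(X)$ before the insertion.

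The key point is that the images of the low vertices determine the canonical anchoring $\phi$ of $\hat X$. Indeed, together with $X$, $\mathbf t$ and the shape, they determine the degrees of all low vertices of $\hat X$ at all times. The other vertices are not deficient after time $p_-$, with or without the inserted arcs. So we know the set of deficient vertices of $\hat X$ at every time in $[p_-,p_+]$. Now $\phi$ uses only arcs of $X$, and every arc of $X$ is an arc of $\hat X$ with the same label. Hence $p_*$ is the first such time at which this known set can be anchored using arcs of $X$ then present. Moreover, $\phi$ is the anchoring that our rule prefers among these.

It remains to place the other vertices, with $\phi$ and $U$ known. For {\bf B1} there are $j+1$ vertices in all, and three of them have at most $n^{0.6}$ images, so we may take $N=n^{j-0.2}$. For {\bf B2} we may take $N=n^{0.2}n^{0.6}n^{j-1}=n^{j-0.2}$. In both cases $j\le6$, and~\eqref{eq:insert} is $n^{-0.2+o(1)}$.

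For {\bf B3}, choose the two common endpoints and then follow each path. A vertex entered along an arc used by $\phi$ has at most two images, and a vertex entered along a free arc has at most $n$. On each path, the first vertex in $U$ is entered along a free arc but has at most $n^{0.6}$ images. The last vertex is also entered along a free arc, and it has already been chosen. So we may take $N=2^{10\ell_0}n^{2+j-14}$. Since $j\le10\ell_0\le10.5L+10$, the bound~\eqref{eq:insert} is $n^{-1.5+o(1)}$. Summing over the shapes proves the claim.

In particular, $\phi$ is scattered. Also, an end has at least two arcs of $D_{p_*}$ in each direction, and $\phi$ uses only one arc at it. As {\bf B2} does not occur, every low end has a private in-neighbour and a private out-neighbour in $D_{p_*}$.

\paragraph{Step 3 -- no short gap remains:}
Suppose that a sector of length at most $8L$ is not contained in $F$. Its length exceeds $r$. Extend the embedding into its gap by one step from each side, to distinct vertices outside $Z$. At a low end we use a private neighbour, and at any other end there are many choices by Lemma~\ref{lem:private}. A vertex outside $Z$ has at least $\log n/700-8\gg L$ in-neighbours and out-neighbours in $V_1\sm U$. So we can continue greedily in $V_1\sm U$, by at least one more step on each side, until the gap has length $\ell_0$. Let $x,y\in V_1\sm U$ be the vertices reached.

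Apply Lemma~\ref{lem:short}(a) ten times with $A=\{x\}$ and $B=\{y\}$. Each time, let $S$ consist of the $O(L)$ vertices of $V_2$ used so far in this step. We obtain ten internally disjoint copies of the missing path that avoid $\Lambda$ and whose interiors avoid the greedy extensions. As {\bf B3} does not occur, one of them avoids $U$. Thus the sector can be added to $F$, contrary to the choice made in Step~1. Hence all gaps of $F$ have length at least $8L-2$.

\paragraph{Step 4 -- end of the proof:}
Extend the embedding by one step at each low end, using a private neighbour. A vertex of $\Lambda\sm U$ is not deficient. By Lemma~\ref{lem:private}, in $D_{p_*}$ it has a private in-neighbour and a private out-neighbour, which are distinct by {\bf P3}. It also has two private neighbours in one direction. So it can serve as a straight vertex and as one of the two kinds of turn.

The cycle $C$ has at least $n/2$ straight vertices, or at least $n/4$ turns of each kind. We can therefore embed the vertices of $\Lambda\sm U$ greedily, each with two private neighbours, at positions at distance at least $\log n$ from everything else embedded. The resulting embedding into $D_{p_*}$ is nonempty, since $p_0>p_-$ implies $\Lambda\ne\emptyset$. It is safe, with {\bf S3} following from Lemma~\ref{lem:private}.

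Take a grid in $[p_-,p_+]$, including both endpoints, of mesh $\delta\log n/n$ for a small fixed $\delta>0$. A.a.s.\ Lemma~\ref{lem:complete}(b) holds at every grid point. Using the last grid point before $p_*$, we find that $C$ has at least $((1-3\delta)np_*/e)^n$ embeddings into $D_{p_*}$. In particular, $D_{p_*}$ contains $C$. By Markov's inequality, a.a.s.\ there are at most $n\cdot n!\,p^n$ embeddings at every grid point $p$, and so at most $((1+3\delta)np_*/e)^n$ at time $p_*$. Finally, $C$ has at most $2n$ automorphisms, $D_{p_*}$ has $(1+o(1))n^2p_*$ arcs, and $\delta$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Write $\cD_{n,m}=D_p$. Since $s^+=s^-=s^0=0$ at time $p_+$, it suffices to treat $p_0\le p\le p_+$. Then $\ell=np/\om+o(1)\ge L/2-o(1)$.

In a copy of $C$, each source, sink or straight vertex of $D_p$ must play that same role. Also, distances along the copy are at least the distances in $D_p$. So part (b) follows from {\bf P5} and {\bf P6}.

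For part (a), by {\bf K1} we may assume that $C$ has at most $n^{0.6}$ straight vertices or at most $n^{0.6}$ turns. By Lemma~\ref{lem:complete}(a), it suffices to find a safe embedding into $D_p$. Ours will avoid $V_3$, which ensures {\bf S3}. Private neighbours now refer to the empty embedding, and we use only arcs of $D_p$.

\paragraph{Step 1 -- forced vertices:}
A low vertex that is not close to another low vertex has only private neighbours. By {\bf P3}, {\bf P4} and Lemma~\ref{lem:private}, any other low vertex has at least three private neighbours.

If $C$ has few straight vertices, call a low vertex \emph{forced} if it does not have two private neighbours in one direction. The forced vertices are then exactly the straight vertices of $D_p$, and both of their neighbours are private.

If $C$ has few turns, call a low vertex \emph{forced} if it lacks a private in-neighbour or a private out-neighbour. By {\bf P2}, the forced vertices are the sources, the sinks and at most $n^{0.2}$ others. By {\bf P4} and Lemma~\ref{lem:private}, there are no others when $np\ge0.7\log n$. Every forced vertex has two private neighbours in one direction.

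In both cases, the unforced low vertices can be embedded last, each with two private neighbours and far from everything else, as in Step~4 above. So we only need to embed the forced vertices as interior vertices, with all gaps of length at least $7L$. We will use their private neighbours and $O(L\sqrt n)$ vertices of $V_1\cup V_2$.

\paragraph{Step 2 -- few forced vertices:}
Suppose that $C$ has few straight vertices, or that $np\ge(1-\gamma)\log n$. By {\bf P5}, there are at most $n^{2\gamma}$ forced vertices. The hypothesis of (a) provides a $(1+\eps/2)L$-separated set of positions of the right types for them. Embed them there, each with two private neighbours, and fill all gaps shorter than $7L$ by Lemma~\ref{lem:short}(b).

\paragraph{Step 3 -- many forced vertices:}
Now suppose that $C$ has few turns and $np<(1-\gamma)\log n$. By {\bf P6}, we have $s^\pm\sim\sigma$, and there are $o(\sigma)$ other forced vertices. Mark the separated set of turns given by the hypothesis. It has $(2+2\eps+o(1))\sigma$ members and is $L/2$-separated.

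Let $K=\lceil200/\eps\rceil$. Divide the marks into as many runs as possible of between $K$ and $2K$ consecutive marks, and erase the first $40$ marks of each run. Call the stretch from the $20$th to the $21st$ erased mark of a run a \emph{slot}. Each slot contains both a source and a sink of $C$, and it is at distance at least $10L$ from the other slots and from the remaining marks. There are at least $\sigma/K$ slots, and fewer than $\eps\sigma/2$ marks were erased.

Erase more marks until exactly $s^+-\lceil\sigma/(4K)\rceil$ sources and $s^--\lceil\sigma/(4K)\rceil$ sinks are marked. We will map these to sources and sinks of $D_p$. Fewer than $\sigma/K$ forced vertices will be left, and each can go into a slot of its own.

A \emph{chain} is a maximal sequence of remaining marks in which consecutive members are less than $8L$ apart. We embed the chains one at a time, together with the stretches between their members. Consider a chain $w_1,\dots,w_b$, where necessarily $b<2K$, and put $a=\lfloor\sigma/(20K^3)\rfloor$. By {\bf P6}, at least $\sigma/(5K)$ unused sources, and as many unused sinks, have total degree at least $\log n/100$. From these choose disjoint sets $A_1,\dots,A_b$ of size $2Ka$, with $A_i$ of the same type as $w_i$.

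For $i=1,\dots,b-1$ in turn, we match all but fewer than $a$ vertices of $A_i$ to distinct vertices of $A_{i+1}$ by copies of the stretch from $w_i$ to $w_{i+1}$. Each copy starts and ends through private neighbours and otherwise runs in $V_2$, and all interiors are disjoint. Suppose that at least $a$ vertices on each side are still unmatched. The set of vertices of $V_2$ currently in use has a closure $S^*$ in $\Gamma$ of size $O(\sigma L)$. The unmatched vertices on each side have $\Omega(\sigma\log n)$ unused private neighbours, so we can choose $a$ of these outside $S^*$ on each side. Since $\log a=\log n-np+O(1)$, we have
\[
(1+\eps)\ell-2\ \ge\ \ell+\eps L/3+1\ \ge\ (1+\eps/3)L-(\log a)/\om.
\]
Lemma~\ref{lem:short}(a), with $S=S^*\cap V_2$, therefore gives one more copy.

Follow these matchings from $A_1$. Fewer than $a$ vertices are lost at each of fewer than $2K$ stages, so some vertex leads all the way to $A_b$. Keep this copy of the chain, add an unused private neighbour at each of its two ends, and release everything else. Different chains are separated by gaps of length at least $8L-2$, as required. \qed

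\subsection{Consequences}\label{cors}

Let $s=s^++s^-$. Theorem~\ref{thm2} with $\eps=0.1$ shows that a.a.s., for all $m\ge m_0$ and all $C$,
\begin{equation}\label{eq:sandwich}
\mu(C)\ge10s\text{ and }\nu(C)\ge10s^0\quad\Longrightarrow\quad m\ge m_C\quad\Longrightarrow\quad s\le10\mu(C)\text{ and }s^0\le10\nu(C).
\end{equation}
Indeed, $0.49L\le\ell\le1.1L$ whenever $s>0$. For the first implication, divide an $L$-separated set of turns into consecutive triples. A turn of either kind can be chosen between the first two members of each triple, ends included, and the chosen turns are $2L$-separated. For the second implication, keep every third member of the set of turns in Theorem~\ref{thm2}(b). Straight vertices are handled by keeping every second one.

\begin{proof}[Proof of Corollary~\ref{cor1}]
We may assume that $h\le\om$. For $p\ge p_0$, $s$ counts the vertices with in- or out-degree $0$, and $s^0$ counts those with both degrees at most $1$. Use these descriptions on all of $[p_-,p_+]$. Then both variables decrease with $p$, and
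\begin{equation}\label{eq:means}
\ex s\sim2ne^{-np},\qquad \ex s^0\sim n(np)^2e^{-2np}=\Theta(e^{-2np}n\log^2n).
\end{equation}
Let $N$ be either variable, and let $i\ge0$ be an integer. By~\eqref{eq:var}, Chebyshev's inequality and monotonicity, with probability $1-O(e^{-i-h/2})$ we have $N<e^i/100$ whenever $\ex N\le e^{i-h/2}$, and $N>100e^i$ whenever $\ex N\ge e^{i+h/2}$. So a.a.s.\ this holds for all $i$.

Apply it to $s$ with $i=\lfloor\log(1+\mu(C))\rfloor$ and to $s^0$ with $i=\lfloor\log(1+\nu(C))\rfloor$. It is standard (see~\cite{FPP}) that, for each fixed $c$,
\begin{equation}\label{eq:p0}
\pr\big(2np_0\le\log(n\log n)+c\big)\to e^{-e^{-c}}.
\end{equation}
The corollary now follows from~\eqref{eq:sandwich}--\eqref{eq:p0} and {\bf P1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By~\eqref{eq:p0}, $\xi=e^{-2np_0}n\log n$ converges in distribution to an exponential variable of mean $1$. Apply~\eqref{eq:var} and~\eqref{eq:means} on a fine finite grid of values of $c$, and use monotonicity. This shows that a.a.s., at time $p_0$,
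\[
s^+\sim s^-\sim\sqrt{\xi n/\log n},\qquad s^0\sim(\xi/4)\log n.
\]
The limit of $\xi$ is finite and has unbounded support, so (a) follows from~\eqref{eq:sandwich}.

For (b), let $C$ be neither consistent nor alternating, with a pattern of length $k'\le k$. Every period contains a source, a sink and a straight vertex. So $\mu(C),\nu(C)\ge\lfloor n/(k'+L)\rfloor$. This is always enough for the straight vertices, and by~\eqref{eq:sandwich} it settles the case $k'<2L$.

If $k'\ge2L$, take corresponding sources in consecutive periods, skip a period, take corresponding sinks in consecutive periods, and skip another. By Theorem~\ref{thm2}(a), all these orientations are present if $(1+\eps)s+2\le n/k$. Conversely, if $k\mid n$, consider the pattern of length $k$ with a single reversed arc. Its turns form $n/k$ adjacent pairs, so Theorem~\ref{thm2}(b) requires $(1-\eps)s\le n/k$. As $\eps$ is arbitrary, the probability tends to $1$ in the first case of (b), and to $\lim\pr(2\sqrt\xi\le1/a)=1-e^{-1/(4a^2)}$ in the second.
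\end{proof}

\begin{proof}[Proof of Remark~\ref{rem}]
Let $r=(1-\eps)L$, and let $C$ have just two turns, at distance $\lfloor r\rfloor+1$. At $p=\log n/n$, the numbers of sources and sinks converge to independent Poisson variables of mean $1$, by the method of moments. So with probability tending to $e^{-2}$ there is exactly one of each. By {\bf P3} and {\bf P4}, an $r$-anchoring then exists: put these two vertices at the turns, and put the other deficient vertices at distant straight positions. But Theorem~\ref{thm2}(b), with $\eps/2$ in place of $\eps$, shows that there is no copy of $C$.

For the two examples, Theorem~\ref{thm2} and {\bf P6} show that $C$ appears when $2\sigma\sim n^\alpha$ and when $2\sigma\ell\sim n^\alpha$, respectively. In both cases $\ell\sim(1-\alpha)L$, which gives the stated values.
\end{proof}

\section{Final Comments}

Theorem~\ref{thm2} and Corollary~\ref{cor1} hold for all orientations simultaneously, but in Theorem~\ref{thm1} the orientation is chosen before the process is run. We do not know whether Theorem~\ref{thm1} remains true when $C$ may depend on the process. It would also be interesting to find the limiting distribution of $m_C$ when many turns of $C$ lie at distance $(1+o(1))\ell$ from one another. There the two conditions of Theorem~\ref{thm2} may differ by a constant factor, and Theorem~\ref{thm1} reduces the question to a packing problem for short paths between deficient vertices.

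\end{document}
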